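\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Pf}{\mathbf{P}_\Delta[f]}
\newcommand{\Bes}{\mathcal{B}^s_{\pi\infty}}
\newcommand{\Fb}{\overline{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the rates of estimation for a discretely observed renewal reward process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval (2012) estimates the jump density of a renewal reward process, sampled over $[0,T]$ with step $\Delta_T\to0$, by a wavelet threshold estimator corrected at order $K$. Her main theorem bounds the $L_p$ risk over Besov balls by $\max(T^{-\alpha},\Delta_T^{K+1})$ up to logarithms, where $T^{-\alpha}$ is the minimax rate. We give a short proof for the same estimator. The nonzero increments are coordinates of a Markov chain that mixes uniformly in $\Delta_T$, so one Bernstein inequality controls every random quantity. The rest of the argument is deterministic, and $\Delta_T$ may vanish at any speed. Two hypotheses of the original statement must be taken in the sense in which the original proof uses them: we show by examples that the bound fails otherwise.
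\end{abstract}

\noindent\textbf{AMS 2000 subject classifications:} 62G07, 62M99, 60K05.\\
\noindent\textbf{Keywords:} Renewal reward process, Decompounding, Markov chain, Wavelet density estimation.

\section{Introduction}

\subsection{Motivation and statistical setting}

When a pure jump process is recorded on a grid, jumps that fall between the same two grid points are seen only through their sum. Recovering the law of one jump is called decompounding. For independent observations the problem was studied by Buchmann and Gr\"ubel \cite{BG} and Duval \cite{DuP} with Poisson counts, and by B{\o}gsted and Pitts \cite{BP} and Belomestny \textit{et al.} \cite{BMP} with general counts. Duval \cite{Du} lets the jumps occur at the times of a renewal process, which makes the observations dependent. We follow her setting.

Let $R_t$ be the number of renewal times $J_1+\dots+J_i$ in $(0,t]$, and let
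$$X_t=\sum_{i=1}^{R_t}\xi_i .$$

\begin{assumption}\label{A1}
All the variables $\xi_i$ and $J_i$ are independent. The $\xi_i$ have density $f$. For $i\geq2$, $J_i$ is positive, with density $\tau$, distribution function $F=1-\Fb$ and finite mean $\mu$. The density of $J_1$ is $\Fb/\mu$.
\end{assumption}

\noindent With this choice of $J_1$ the renewal process is stationary and $\E[R_t]=t/\mu$ (see Lindvall \cite{Li}). The data are
$$(X_\Delta,\dots,X_{n\Delta}),\qquad n=\lfloor T/\Delta\rfloor,$$
where $\Delta=\Delta_T\to0$ as $T\to\infty$. The aim is to estimate $f$ on a compact interval $\D$ when $\tau$ is unknown. Put $q=\PP(R_\Delta\neq0)$ and $p_m=\PP(R_\Delta=m\mid R_\Delta\ne0)$. Given that it is nonzero, $X_\Delta$ has density
$$\Pf=\sum_{m\geq1}p_mf^{\star m},$$
where $\star$ denotes convolution. The estimator of \cite{Du} approximates $f$ by a linear combination of $\Pf,\dots,\Pf^{\star(K+1)}$ and estimates each of these densities by wavelet thresholding.

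\subsection{Our Results}

Theorem \ref{thm} below contains both parts of the main result of \cite{Du}, its Theorem 2, for the same estimators, the same threshold and the same range of parameters. The condition $T\Delta_T^2=O(T^\delta)$, $\delta<1$, is not needed. The second part of the printed statement is false if its smoothness class and its condition on $q^{-1}$ are read literally. We prove it under conditions no stronger than those on which the proof in \cite{Du} relies; see Section \ref{sec disc}.

The main observation is that, at the end of a grid interval containing a jump, the age of the renewal process is less than $\Delta$. The future is then close in total variation to a renewal process started afresh. Hence, if one counts only the intervals that contain a jump, one sees a Markov chain that almost forgets its state in one step. The proof has three steps.
\begin{itemize}
\item Bernstein's inequality for this chain gives an event of very high probability on which the number of nonzero increments and all the empirical wavelet coefficients are close to their targets.
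\item On that event, a deterministic inequality bounds the error at each resolution level.
\item The error of the approximate inversion is read from an identity between polynomials.
\end{itemize}
The proof in \cite{Du} uses two inequalities for weakly dependent sequences from Dedecker \textit{et al.} \cite{De}, separate moment bounds for the wavelet coefficients and for the nuisance parameter, the thresholding theorems of Kerkyacharian and Picard \cite{KP}, and a fixed point theorem in a Besov space. We use none of these. Apart from textbook facts on wavelets and renewal processes, we only quote Bernstein's inequality for martingales (Freedman \cite{Fr}).

The estimator and the iteration that defines it are due to Duval, and each of our tools is classical. The reduction of a sum along a Markov chain to a martingale goes back to Gordin \cite{Go}. It is used for concentration by Glynn and Ormoneit \cite{GO} and Durmus \textit{et al.} \cite{Dur}, and much more general Bernstein inequalities than Lemma \ref{lem Bern} are known (Adamczak \cite{Ad}, Jiang \textit{et al.} \cite{JSF}). The deterministic treatment of thresholding on the event where all errors are below the threshold comes from Donoho \textit{et al.} \cite{DJKP95}. Decompounding by power series is the method of \cite{BG,BP,DuP}. Our contribution is to base the whole proof on the chain of Lemma \ref{lem chain}.

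Section \ref{sec est} recalls the estimator and states the theorem. Section \ref{sec ex} checks the assumptions on an example, and Section \ref{sec disc} compares them with those of \cite{Du}. The complete proof is in Section \ref{sec proofs}. The Appendix contains two counterexamples, which the proof does not use.

\section{Estimation of $f$ in the microscopic regime}\label{sec est}

\subsection{Preliminary on Besov spaces and wavelets}

We write $\|\cdot\|_p$ for the norm of $L_p(\D)$. Let $(\psi_\lambda)$ be an orthonormal wavelet basis of $L_2(\D)$, extended by zero outside $\D$. The indices of level $j\geq-1$ form a set $\Lambda_j$, and level $-1$ holds the scaling functions. We use the following standard properties of regular wavelet bases on an interval (see Cohen \textit{et al.} \cite{CDV} and Cohen \cite{Co}).

\begin{assumption}\label{A2}
The set $\Lambda_j$ has at most $\CC2^j$ elements. There is $\sigma>0$ such that, for $p,\pi\in[1,\infty]$ and $0<s<\sigma$,
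\begin{align}
\Big\|\sum_{\lambda\in\Lambda_j}u_\lambda\psi_\lambda\Big\|_p&\leq\CC2^{j(1/2-1/p)}\|u\|_{\ell_p},\label{eq level}\\
\big\|(\langle h,\psi_\lambda\rangle)_{\lambda\in\Lambda_j}\big\|_{\ell_\pi}&\leq\CC2^{-j(s+1/2-1/\pi)}\|h\|_{\Bes(\D)},\label{eq besov}
\end{align}
with $\CC$ independent of $j$, $u$ and $h$.
\end{assumption}

Let $\mathcal F=\mathcal F(s,\pi,\mathfrak M)$ be the set of probability densities $h$ on $\R$ with $\|h\|_{\Bes(\D)}\leq\mathfrak M$. For $s>1/\pi$, the Sobolev embedding shows that they are bounded on $\D$ by $\CC\mathfrak M$. Define also
$$\mathcal F^\star=\big\{f:\ f^{\star r}\in\mathcal F\text{ for all }r\geq1\big\}.$$
By Young's inequality, $\mathcal F^\star$ contains every density with $\|f\|_{\Bes(\R)}\leq\mathfrak M$.

\subsection{Construction of the estimator}

\subsubsection*{The approximate inverse}

The inversion in \cite{Du} iterates $h\mapsto\Pf+h-\mathbf P_\Delta[h]$, starting from $\Pf$. If we write $z$ for $\Pf$ and products for convolutions, the iterates are the formal power series
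\begin{equation}\label{eq iter}
h_0=z,\qquad h_{k+1}=z+h_k-P(h_k),\qquad\text{where }P(z)=\sum_{m\geq1}p_mz^m.
\end{equation}
Fix an integer $K\geq0$. For $1\leq m\leq K+1$, let $l_m$ be the coefficient of $z^m$ in $h_K$. No $h_k$ has a constant term, so $l_m$ is a fixed polynomial in $p_1,\dots,p_m$.

\subsubsection*{The estimators of the convolution powers}

Let $S_0=0$, and let $S_1<S_2<\dots$ be the indices $k\geq1$ such that $X_{k\Delta}\neq X_{(k-1)\Delta}$. The $i$th nonzero increment is $W_i=X_{S_i\Delta}-X_{(S_i-1)\Delta}$, and the number of those that are observed is $N_T=\max\{i:S_i\leq n\}$. For $m,k\geq1$ put
$$\widehat\gamma_{\lambda,k}=\frac1k\sum_{i=1}^k\psi_\lambda\big(W_i+W_{k+i}+\dots+W_{(m-1)k+i}\big).$$
Let $\widehat\gamma_\lambda$ be its value at $k=\lfloor N_T/m\rfloor$, or zero if $N_T<m$. Given a level $J$ and a threshold $\eta$, the estimator of $\Pf^{\star m}$ is
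$$\widehat P_m=\sum_{\lambda\in\Lambda_{-1}}\widehat\gamma_\lambda\psi_\lambda+\sum_{j=0}^J\sum_{\lambda\in\Lambda_j}\widehat\gamma_\lambda\mathbf 1_{\{|\widehat\gamma_\lambda|\geq\eta\}}\psi_\lambda .$$
The coefficients $l_m$ are estimated within a parametric model for $\tau$.

\begin{assumption}\label{A3}
We have $\tau=\tau_1(\cdot,\vartheta)$ for some $\vartheta$ in a compact set $\Theta\subset\R$, where $\tau_1$ is known and continuous in $\vartheta$. There is $\mathfrak L$ such that, for $T$ large enough and all $\vartheta,\vartheta'\in\Theta$,
\begin{align}
\sup_{0\leq x\leq\Delta}|\tau_1(x,\vartheta)-\tau_1(x,\vartheta')|&\leq\mathfrak L|\vartheta-\vartheta'|,\label{eq liptau}\\
|\vartheta-\vartheta'|&\leq\mathfrak L\Delta^{-2}|q(\vartheta)-q(\vartheta')|.\label{eq lipq}
\end{align}
\end{assumption}

\begin{definition}
Let $\widehat\vartheta$ minimise $|q(\cdot)-N_T/n|$ over $\Theta$, so that $\widehat\vartheta=q^{-1}(N_T/n)$ whenever the latter exists. The estimator corrected at order $K$ is
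$$\widehat f^K=\sum_{m=1}^{K+1}l_m(\widehat\vartheta)\,\widehat P_m .$$
\end{definition}

\subsection{Convergence rates}

\begin{assumption}\label{A4}
For some positive $\mathfrak A,\mathfrak a,\mathfrak g$, we have $\tau_1(x,\vartheta)\leq\mathfrak A\exp(-\mathfrak ax^{\mathfrak g})$ for all $x\geq0$ and $\vartheta\in\Theta$.
\end{assumption}

\noindent By dominated convergence $q$ is then continuous, so $\widehat\vartheta$ exists.

\begin{theorem}\label{thm}
Let Assumptions \ref{A1} to \ref{A4} hold and let $\Delta_T\to0$. Let $\pi\geq1$, $\sigma>s>1/\pi$ and $1\leq p<\infty$. Let $J$ be the largest integer with $2^JT^{-1}\log(T^{1/2})\leq1$, and let $\eta=\kappa T^{-1/2}\sqrt{\log(T^{1/2})}$. Put
$$\alpha=\min\Big\{\frac s{2s+1},\ \frac{s+1/p-1/\pi}{2(s+1/2-1/\pi)}\Big\},\qquad v_T=(\log T)^{1+\alpha}\,T^{-\alpha}.$$
Fix $m\geq1$ and $K\geq0$. For each sufficiently large $\kappa$ there is $\CC$ such that the following hold for all large $T$.

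\noindent 1) The estimator of the $m$th convolution power satisfies
$$\sup_{\vartheta\in\Theta}\ \sup_{f:\,\Pf^{\star m}\in\mathcal F}\big(\E\big[\|\widehat P_m-\Pf^{\star m}\|_p^p\big]\big)^{1/p}\leq\CC v_T .$$
This part does not require \eqref{eq liptau} or \eqref{eq lipq}.

\noindent 2) The corrected estimator satisfies
$$\sup_{\vartheta\in\Theta}\ \sup_{f\in\mathcal F^\star}\big(\E\big[\|\widehat f^K-f\|_p^p\big]\big)^{1/p}\leq\CC\max\big(v_T,\Delta_T^{K+1}\big).$$
\end{theorem}

Up to logarithms, $T^{-\alpha}$ is the minimax rate for $T$ independent observations of a density (Donoho \textit{et al.} \cite{DJKP96}). As $\alpha<1/2$, the estimator $\widehat f^K$ reaches it when $T\Delta_T^{2K+2}$ is bounded.

\begin{remark}
Proposition 3 of \cite{Du} introduces the $l_m$ through a Taylor polynomial in $\Delta$, and its proof computes them by the truncation used above. Expanding them further to order $K$ in $\Delta$, when this is possible, changes them by $O(\Delta^{K+1})$. By \eqref{eq final} below, such a change does not affect the theorem.
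\end{remark}

\section{An example}\label{sec ex}

The simulations of \cite{Du} use $\tau_1(x,\vartheta)=\vartheta(1-x)^{\vartheta-1}$ on $[0,1)$. For compact $\Theta\subset[1,\infty)$, Assumption \ref{A4} and \eqref{eq liptau} clearly hold. Here $q(\vartheta)=1-(1-\Delta)^{\vartheta+1}$, whose derivative is of order $\Delta$. The Lipschitz constant of $q^{-1}$ is therefore of order $\Delta^{-1}$. It does not stay bounded as $\Delta\to0$, but \eqref{eq lipq} holds and Theorem \ref{thm} applies.

\section{Discussion and Conclusion}\label{sec disc}

\paragraph{The smoothness class.} Part 1) is proved over the class used in \cite{Du}, which constrains the density on $\D$ only. Part 2) is printed there with $\mathcal F$ in place of $\mathcal F^\star$. Its proof rests on the inequality $\|f\star g\|_{\Bes}\leq\|f\|_{\Bes}\|g\|_{L_1(\R)}$ (proof of Lemma 2 of \cite{Du}), which would give $\mathcal F=\mathcal F^\star$. This inequality is true on $\R$ but false on $\D$. The Appendix shows that the risk over $\mathcal F$ may tend to infinity.

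\paragraph{Discussion on Assumption \ref{A3}.} In \cite{Du}, $\tau_1$ is $C^1$ in $\vartheta$, and this is used as a bound on $\partial_\vartheta\tau_1$ over $[0,\Delta]\times\Theta$, that is, as \eqref{eq liptau}. The function $q^{-1}$ is required there to be ``bounded''. Literally this is automatic, since $\Theta$ is compact, and the Appendix shows that it is not sufficient. The last display in the proof of Lemma 9 of \cite{Du} uses it to mean that $q^{-1}$ has a bounded Lipschitz constant. Condition \eqref{eq lipq} is weaker by a factor $\Delta^{-2}$. We need neither $\tau(0)>0$ nor continuity of $\tau$ in $x$. Finally, we have made explicit two conventions: $J$ is as large as its constraint allows, and the constants of Assumption \ref{A4} do not depend on $\vartheta$.

\paragraph{Dependence.} The proofs of Lemmas 6 and 7 of \cite{Du} treat the terms of even rank, and those of odd rank, as independent samples from $\Pf^{\star m}$. This is exact for a Poisson process. In general, the position of the last jump in one grid interval influences the position of the next jump in its own interval, and hence the number of jumps there. Lemma \ref{lem chain} accounts for this effect.

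\section{Proofs}\label{sec proofs}

Constants $\CC$, and those implicit in $\asymp$ and $O(\cdot)$, do not depend on $T$, $\vartheta$ or $f$. We take $T$ so large that $\Delta\leq1$ and $\mathfrak A\Delta\leq1/2$; then $\Fb\geq1/2$ on $[0,\Delta]$. Assumption \ref{A4} gives $\mu\asymp1$. With
$$A=\int_0^\Delta\Fb(u)\,du\qquad\text{and}\qquad\varepsilon=\sqrt{(\log T)/T},$$
we have
$$q=A/\mu\asymp\Delta,\qquad nq\asymp T,\qquad 2^J\asymp\varepsilon^{-2},\qquad\eta=\kappa\varepsilon/\sqrt2 .$$
For a Markov kernel $Q$, let $\delta(Q)=\sup_{z,z',E}|Q(z,E)-Q(z',E)|$ be its Dobrushin coefficient. Applying $Q$ to a bounded function multiplies its oscillation by at most $\delta(Q)$.

\subsection{Preliminary}

Call $((k-1)\Delta,k\Delta]$ the $k$th cell. Since the jumps have a density, the $S_i$ are almost surely the indices of the cells that contain a renewal. Let $G_i=S_i-S_{i-1}$, and let $V_i\in[0,\Delta)$ be the time from the last renewal in cell $S_i$ to the end of that cell.

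\begin{lemma}\label{lem chain}
The sequences $(G_i,W_i,V_i)_{i\geq1}$ and $(W_i,V_i)_{i\geq1}$ are Markov chains. Their kernels $Q$ and $Q'$ have invariant laws $\nu$ and $\nu'$ with the following properties.

\noindent 1) Under $\nu'$, $W$ has density $\Pf$. Under $\nu$, $G$ has mean $1/q$.

\noindent 2) We have $\delta(Q')\leq\delta(Q)\to0$ as $\Delta\to0$, uniformly in $\vartheta$ and $f$.

\noindent 3) For every $i\geq1$ and every value of the previous states, the conditional law of $(W_i,V_i)$ is at most $\CC\nu'$, and each conditional moment of $\Delta G_i$ is bounded by a constant.
\end{lemma}

\begin{proof}
Let $Y_i$ be the time from $S_{i-1}\Delta$ to the next renewal, and write $Y_i=(G_i-1)\Delta+U_i$ with $U_i\in(0,\Delta]$. The process starts afresh at that renewal. So, given $Y_i$ and the previous states, $(W_i,V_i)$ has a law $\Gamma(U_i,\cdot)$ that depends only on $U_i$. Moreover $Y_1=J_1$, and given the past at the stopping time $S_i\Delta$, with $V_i=v$, the variable $Y_{i+1}$ has density
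$$\rho_v(y)=\tau(v+y)/\Fb(v),\qquad y>0.$$
This proves the Markov property of both sequences.

1) Let $\nu'=A^{-1}\int_0^\Delta\Fb(u)\Gamma(u,\cdot)\,du$, which is the law of $(W_1,V_1)$ given $R_\Delta\neq0$. Its first marginal is $\Pf$. Its second marginal has density $\Fb(v)/A$ on $[0,\Delta)$, because renewals occur at $\Delta-v$ with intensity $1/\mu$, and such a renewal is the last of its cell with probability $\Fb(v)$. If $V_i$ has this density, then $Y_{i+1}$ has density $A^{-1}\int_0^\Delta\tau(v+y)\,dv$. Hence $U_{i+1}$ has density
$$\frac1A\sum_{j\geq0}\int_0^\Delta\tau(v+u+j\Delta)\,dv=\frac{\Fb(u)}A .$$
Thus $\nu'$ is invariant for $Q'$, and the resulting law $\nu$ of $(G_{i+1},W_{i+1},V_{i+1})$ is invariant for $Q$. The same summation gives Kac's formula
$$\nu(G)=\sum_{j\geq0}\PP(Y_{i+1}>j\Delta)=\frac1A\sum_{j\geq0}\int_0^\Delta\Fb(v+j\Delta)\,dv=\frac\mu A=\frac1q .$$

2) The next state depends on the present one only through $Y_{i+1}$, so
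$$\delta(Q')\leq\delta(Q)\leq\sup_{v<\Delta}\int_0^\infty|\rho_v-\tau|\leq F(\Delta)+\sup_{v<\Delta}\int_0^\infty|\tau(v+y)-\tau(y)|\,dy .$$
By dominated convergence, the densities $\tau_1(\cdot,\vartheta)$ form a compact subset of $L_1$. Translations are continuous in $L_1$ uniformly on such a set, so the right side tends to $0$ uniformly.

3) By Assumption \ref{A4}, the densities $\Fb/\mu$ and $\rho_v$ are all bounded by the decreasing function $\varphi(y)=\CC\exp(-\mathfrak ay^{\mathfrak g}/2)$. This bounds the moments of $\Delta G_i\leq Y_i+1$. It also bounds the conditional density of $U_i$ by $\sum_{j\geq0}\varphi(j\Delta)\leq\CC/\Delta\leq\CC\Fb(u)/A$. Integrating $\Gamma(u,\cdot)$ against this inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem Bern}
Let $(Z_i)_{i\geq1}$ be any Markov chain with a kernel $Q$ such that $\delta(Q)\leq1/2$, an invariant law $\nu$ and an arbitrary initial law. If $|g|\leq b$ and $Q(g^2)\leq a^2$, then for $k\geq1$ and $x\geq1$,
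$$\PP\Big(\Big|\sum_{i=1}^k\big(g(Z_i)-\nu(g)\big)\Big|>30\big(a\sqrt{kx}+bx\big)\Big)\leq2e^{-x}.$$
\end{lemma}

\begin{proof}
We use Theorem 1.6 of Freedman \cite{Fr}: if martingale differences $D_i$ are bounded by $M$ and their conditional variances sum to at most $v$, then $\PP(|\sum D_i|\geq y)\leq2\exp\big(-y^2/(2v+2My)\big)$. The right side is at most $2e^{-x}$ for $y=\sqrt{2vx}+2Mx$.

We may assume $a\leq b$. Since $|Qg|\leq a$, we have $|Q^jg-\nu(g)|\leq2^{2-j}a$ for $j\geq1$. So $u=\sum_{j\geq1}(Q^jg-\nu(g))$ satisfies $|u|\leq4a$ and $Q(g+u)=u+\nu(g)$. Therefore
$$D_i=g(Z_i)-\nu(g)+u(Z_i)-u(Z_{i-1}),\qquad2\leq i\leq k,$$
are martingale differences, for which we can take $M=10b$ and $v=25ka^2$. Their sum differs from the sum in the statement by at most $2b+8a\leq10b$.
\end{proof}

\subsection{Proof of part 1) of Theorem \ref{thm}}

Fix $m$, suppose that $h=\Pf^{\star m}$ belongs to $\mathcal F$, and put $\gamma_\lambda=\langle h,\psi_\lambda\rangle$.

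\begin{lemma}\label{lem event}
For $\kappa$ and $T$ large enough, with probability at least $1-\CC T^{-2p}$,
\begin{equation}\label{eq event}
|N_T-nq|\leq\CC T\varepsilon\qquad\text{and}\qquad\max_{j\leq J}\max_{\lambda\in\Lambda_j}|\widehat\gamma_\lambda-\gamma_\lambda|\leq\eta/2 .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem Bern} twice, each time with $k\leq2nq$, $a=\CC$, $b=\CC/\varepsilon$ and $x=(2p+2)\log T$. It then bounds the centred sum by $\CC T\varepsilon$, except with probability $2T^{-2p-2}$.

First take the kernel $Q$ and $g=\min(\Delta G,1/\varepsilon)$. The moment bounds of Lemma \ref{lem chain} give
$$Q(g^2)\leq\CC,\qquad|\nu(g)-\Delta/q|\leq\CC\varepsilon,\qquad\PP(\Delta G_i>1/\varepsilon)\leq\CC T^{-2p-1}.$$
Since $S_k=G_1+\dots+G_k$ and $q\asymp\Delta$, there is $\CC_0$ such that, for each $k\leq2nq$,
$$\PP\big(|qS_k-k|>\CC_0T\varepsilon\big)\leq\CC T^{-2p}.$$
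Use this for $k_-=\lfloor nq-\CC_0T\varepsilon\rfloor$ and $k_+=\lfloor nq+\CC_0T\varepsilon\rfloor+1$. Outside the two exceptional events, $S_{k_-}\leq n<S_{k_+}$, that is, $k_-\leq N_T<k_+$. This is the first inequality, and it places $\lfloor N_T/m\rfloor$ in $[nq/(2m),2nq]$.

Next fix an integer $k$ in that interval and an index $\lambda$ of level at most $J$. The law of $(W_i,V_i)_{i\leq mk}$ is the product of an initial law and $mk-1$ transition kernels. Bound the factors of rank $1,k+1,\dots,(m-1)k+1$ by $\CC\nu'$. This shows that the law is at most $\CC^m$ times the law under which the $m$ consecutive blocks of length $k$ are independent stationary chains. Read in parallel, such blocks form one Markov chain, with invariant law $(\nu')^{\otimes m}$ and kernel $(Q')^{\otimes m}$. Its Dobrushin coefficient is at most $m\delta(Q')\leq1/2$.

For this chain take $g=\psi_\lambda(w_1+\dots+w_m)$. Its invariant mean is $\gamma_\lambda$. By \eqref{eq level} and Lemma \ref{lem chain},
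$$|g|\leq\CC2^{J/2}\leq\CC/\varepsilon,\qquad(Q')^{\otimes m}(g^2)\leq\CC^m\int_\D\psi_\lambda^2\,h\leq\CC .$$
As $k\asymp T$, we obtain $\PP(|\widehat\gamma_{\lambda,k}-\gamma_\lambda|>\CC_1\varepsilon)\leq\CC T^{-2p-2}$ under the original law, with $\CC_1$ independent of $\kappa$. Choose $\kappa\geq2\sqrt2\,\CC_1$ and sum over the $O(T^2)$ pairs $(k,\lambda)$.
\end{proof}

\begin{lemma}\label{lem thresh}
On the event \eqref{eq event}, $\|\widehat P_m-h\|_p\leq\CC v_T$.
\end{lemma}

\begin{proof}
Let $t>0$. From \eqref{eq besov}, using H\"older's inequality if $t\leq\pi$ and $\|\cdot\|_{\ell_t}\leq\|\cdot\|_{\ell_\pi}$ otherwise, we get
\begin{equation}\label{eq et}
2^{j(p/2-1)}\sum_{\lambda\in\Lambda_j}|\gamma_\lambda|^t\leq\CC2^{-je(t)},
\end{equation}
where
$$e(t)=\min\Big\{t\Big(s+\frac12\Big)-\frac p2,\ \ t\Big(s+\frac12-\frac1\pi\Big)+1-\frac p2\Big\}.$$
The definition of $\alpha$ says exactly that $e(t)=0$ for $t=p(1-2\alpha)$. Also $e(p)=p\min\{s,\,s+1/p-1/\pi\}\geq p\alpha$, because $s>1/\pi$.

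Consider a level $0\leq j\leq J$. If a coefficient is kept, then $|\gamma_\lambda|\geq\eta/2$ and its error is at most $\eta/2$. If it is discarded, its error is $|\gamma_\lambda|\leq3\eta/2$. In both cases the error is at most
$$\tfrac32\min(|\gamma_\lambda|,\eta)\leq\tfrac32\,\eta^{2\alpha}|\gamma_\lambda|^{1-2\alpha}.$$
By \eqref{eq level} and \eqref{eq et} with $t=p(1-2\alpha)$, this level contributes at most $\CC\eta^{2\alpha}$ to $\|\widehat P_m-h\|_p$. Level $-1$ contributes at most $\CC\eta$. By \eqref{eq et} with $t=p$, a level $j>J$ contributes at most $\CC2^{-j\alpha}$. The total is at most $\CC(J+2)\eta^{2\alpha}+\CC2^{-J\alpha}\leq\CC v_T$.
\end{proof}

\begin{proof}[Completion of the proof of part 1)]
By \eqref{eq level} with $p=\infty$, we always have $|\widehat\gamma_\lambda|\leq\CC2^{j/2}$ for $\lambda\in\Lambda_j$, and so $\|\widehat P_m\|_\infty\leq\CC2^J\leq\CC T$. Lemmas \ref{lem event} and \ref{lem thresh} give
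$$\E\big[\|\widehat P_m-h\|_p^p\big]\leq\CC v_T^p+\CC T^p\,T^{-2p}\leq\CC v_T^p .$$
\end{proof}

\subsection{Proof of part 2) of Theorem \ref{thm}}

For a power series $w$, let $|w|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative.

\begin{lemma}\label{lem inverse}
For $m\leq K+1$ we have $|l_m|\leq\CC$ and $|l_m(\vartheta)-l_m(\vartheta')|\leq\CC\Delta|\vartheta-\vartheta'|$. Moreover
\begin{equation}\label{eq inverse}
\Big|\sum_{m=1}^{K+1}l_mP(z)^m-z\Big|_1\leq\CC\Delta^{K+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_k$ be the distribution function of $\tau^{\star k}$, $k\geq1$. Conditioning on $J_1$ gives
\begin{equation}\label{eq tail}
\sum_{m>k}p_m=\frac1A\int_0^\Delta\Fb(u)F_k(\Delta-u)\,du\leq F(\Delta)^k\leq(\mathfrak A\Delta)^k .
\end{equation}
By \eqref{eq liptau}, replacing $\vartheta$ by $\vartheta'$ changes $F_k$ by at most $k\mathfrak L\Delta|\vartheta-\vartheta'|$ on $[0,\Delta]$. Since $A\geq\Delta/2$, the ratio in \eqref{eq tail} changes by $O(\Delta|\vartheta-\vartheta'|)$, and so does each $p_m$. The first two claims follow, as $l_m$ is a fixed polynomial on $[0,1]^m$.

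To prove \eqref{eq inverse} we may delete from $P$ its terms of degree greater than $K+1$. This leaves the $l_m$ unchanged and, by \eqref{eq tail}, moves each $P^m$ by $O(\Delta^{K+1})$ in norm. Now $B(z)=z-P(z)$ is a polynomial with $|B|_1\leq\CC\Delta$, and \eqref{eq iter} reads $h_{k+1}=z+B(h_k)$. We have $h_0(P)-z=-B$ and
$$h_{k+1}(P)-z=B\big(h_k(P)\big)-B(z).$$
For $w$ of bounded norm, $|B(w)-B(z)|_1\leq\CC\Delta|w-z|_1$. By induction, $|h_K(P)-z|_1\leq\CC\Delta^{K+1}$.

It remains to discard the terms of $h_K$ of degree greater than $K+1$. By \eqref{eq tail}, $\widetilde B(z)=\Delta B(z/\Delta)$ has bounded norm. The polynomials $\widetilde h_k(z)=\Delta h_k(z/\Delta)$ satisfy $\widetilde h_0=z$ and $\widetilde h_{k+1}=z+\widetilde B(\widetilde h_k)$, so $|\widetilde h_K|_1\leq\CC$. The coefficient of $z^m$ in $h_K$ is $\Delta^{m-1}$ times that in $\widetilde h_K$. Since $|P|_1\leq1$, the discarded terms contribute at most $\CC\Delta^{K+1}$ to $h_K(P)$.
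\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm}]
Let $f\in\mathcal F^\star$. Each $\Pf^{\star m}$ is a mixture of the densities $f^{\star r}$, so it belongs to $\mathcal F$. Write
\begin{align}
\widehat f^K-f={}&\sum_{m=1}^{K+1}l_m(\widehat\vartheta)\big(\widehat P_m-\Pf^{\star m}\big)+\sum_{m=1}^{K+1}\big(l_m(\widehat\vartheta)-l_m(\vartheta)\big)\Pf^{\star m}\nonumber\\
&+\Big(\sum_{m=1}^{K+1}l_m(\vartheta)\Pf^{\star m}-f\Big),\label{eq final}
\end{align}
and suppose that \eqref{eq event} holds for all $m\leq K+1$. The first term has $L_p$ norm at most $\CC v_T$, by Lemma \ref{lem thresh}. For the second, the definition of $\widehat\vartheta$ gives
$$|q(\widehat\vartheta)-q(\vartheta)|\leq2|N_T/n-q(\vartheta)|\leq\CC\Delta\varepsilon .$$
By \eqref{eq lipq} and Lemma \ref{lem inverse}, its norm is then at most $\CC\Delta\cdot\Delta^{-2}\cdot\Delta\varepsilon\leq\CC v_T$. The third term is the series in \eqref{eq inverse} with $z^r$ replaced by $f^{\star r}$. These functions are uniformly bounded on $\D$, so its norm is at most $\CC\Delta^{K+1}$.

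The complementary event has probability at most $\CC T^{-2p}$, and $\|\widehat f^K-f\|_p\leq\CC T$ always. As in part 1), it adds at most $\CC T^{-p}$ to $\E[\|\widehat f^K-f\|_p^p]$.
\end{proof}

\section*{Appendix}

In both examples $\D=[1,2]$, $p=2$, the wavelets are the continuous, compactly supported ones of \cite{CDV}, and $c$ denotes positive constants.

\subsection*{The class $\mathcal F^\star$ cannot be replaced by $\mathcal F$}

Let $\Theta$ be a single point, for which $R$ is a Poisson process. Take $K=0$ and $\Delta=T^{-1/4}$. Choose $\lambda\in\Lambda_J$ with $\psi_\lambda$ supported in $(3/2,2)$, and a point $x_0$ with $|\psi_\lambda(x_0)|\geq c2^{J/2}$. Let $f$ be uniform on a sufficiently small interval around $x_0/2$. Then $f$ vanishes on $\D$, so $f\in\mathcal F$. The only convolution power of $f$ that charges $\D$ is $f^{\star2}$, and $p_2\asymp\Delta$. Hence $|\langle\Pf,\psi_\lambda\rangle|\geq c\Delta2^{J/2}$. In the Poisson case, the observed nonzero increments have density $\Pf$ given $N_T$. It follows that
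$$\E\big[\|\widehat f^0-f\|_2\big]\geq\big|\E[\widehat\gamma_\lambda]\big|-\eta\geq c\Delta2^{J/2}-\eta\longrightarrow\infty .$$

\subsection*{Condition \eqref{eq lipq} cannot be replaced by the invertibility of $q$}

Let $\chi\geq0$ be smooth, compactly supported and equal to $1$ near $0$. For $\vartheta\in\Theta=[0,1]$ and a small $c_0>0$, put
$$b(x)=c_0\chi(x)\big(x^3\sin^2(\log x)+e^{-1/x}\big),\qquad\tau_1(x,\vartheta)=e^{-x}-\vartheta b''(x).$$
These are densities with mean $1$, affine in $\vartheta$, with $\tau_1(0,\vartheta)=1$. They satisfy \eqref{eq liptau} and Assumption \ref{A4}. The function $q(\vartheta)=1-e^{-\Delta}+\vartheta b(\Delta)$ is invertible for all small $\Delta$.

Take $K=3$, and let $\Delta\asymp T^{-\alpha/4}$ run through the zeros of $\sin(\log x)$, so that $b(\Delta)=c_0e^{-1/\Delta}$. When $\vartheta$ goes from $0$ to $1$, the integral in \eqref{eq tail} for $k=1$ increases by
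$$\int_0^\Delta b'(u)\big(1-2e^{u-\Delta}\big)du+O(\Delta^5)=2\int_0^\Delta b(u)\,du+O(\Delta^5)\asymp\Delta^4,$$
while $A$ increases by $b(\Delta)$. Hence $p_1(0)-p_1(1)\asymp\Delta^3$. Since $l_1p_1=1-(1-p_1)^4$, we get $l_1(1)p_1(0)-1\asymp\Delta^3$.

Let $\vartheta=0$, and let $f$ be a smooth density supported in $(1,2)$, with $\mathfrak M$ large enough for $f\in\mathcal F^\star$. On $\D$ we have $\Pf=p_1(0)f$ and $\widehat P_m=0$ for $m\geq2$, so $\widehat f^3=l_1(\widehat\vartheta)\widehat P_1$. The variable $N_T$ is binomial with variance of order $T$, and $n(q(1)-q(0))\to0$. The central limit theorem gives $\PP(\widehat\vartheta=1)\to1/2$. By part 1) of Theorem \ref{thm}, the risk of $\widehat f^3$ is therefore at least $c\Delta^3-\CC v_T\asymp T^{-3\alpha/4}$, whereas $\max(T^{-\alpha},\Delta^4)\asymp T^{-\alpha}$.

\begin{thebibliography}{99}

\bibitem{Ad} Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \textit{Electron. J. Probab.} \textbf{13}, 1000--1034.

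\bibitem{BMP} Belomestny, D., Morozova, E. and Panov, V. (2024). Decompounding under general mixing distributions. arXiv:2405.05419.

\bibitem{BP} B{\o}gsted, M. and Pitts, S. M. (2010). Decompounding random sums: a nonparametric approach. \textit{Ann. Inst. Statist. Math.} \textbf{62}, 855--872.

\bibitem{BG} Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: an estimation problem for Poisson random sums. \textit{Ann. Statist.} \textbf{31}, 1054--1074.

\bibitem{Co} Cohen, A. (2003). \textit{Numerical Analysis of Wavelet Methods}. Elsevier.

\bibitem{CDV} Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. \textit{Appl. Comput. Harmon. Anal.} \textbf{1}, 54--81.

\bibitem{De} Dedecker, J., Doukhan, P., Lang, G., Le\'on, J. R., Louhichi, S. and Prieur, C. (2007). \textit{Weak Dependence: With Examples and Applications}. Springer.

\bibitem{DJKP95} Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1995). Wavelet shrinkage: asymptopia? \textit{J. Roy. Statist. Soc. Ser. B} \textbf{57}, 301--369.

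\bibitem{DJKP96} Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1996). Density estimation by wavelet thresholding. \textit{Ann. Statist.} \textbf{24}, 508--539.

\bibitem{Dur} Durmus, A., Moulines, E., Naumov, A., Samsonov, S. and Sheshukova, M. (2023). Rosenthal-type inequalities for linear statistics of Markov chains. arXiv:2303.05838.

\bibitem{DuP} Duval, C. (2012). Adaptive wavelet estimation of a compound Poisson process. arXiv:1203.3135.

\bibitem{Du} Duval, C. (2012). Nonparametric estimation of a renewal reward process from discrete data. arXiv:1207.1611.

\bibitem{Fr} Freedman, D. A. (1975). On tail probabilities for martingales. \textit{Ann. Probab.} \textbf{3}, 100--118.

\bibitem{GO} Glynn, P. W. and Ormoneit, D. (2002). Hoeffding's inequality for uniformly ergodic Markov chains. \textit{Statist. Probab. Lett.} \textbf{56}, 143--146.

\bibitem{Go} Gordin, M. I. (1969). The central limit theorem for stationary processes. \textit{Soviet Math. Dokl.} \textbf{10}, 1174--1176.

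\bibitem{JSF} Jiang, B., Sun, Q. and Fan, J. (2018). Bernstein's inequalities for general Markov chains. arXiv:1805.10721.

\bibitem{KP} Kerkyacharian, G. and Picard, D. (2000). Thresholding algorithms, maxisets and well-concentrated bases. \textit{Test} \textbf{9}, 283--344.

\bibitem{Li} Lindvall, T. (1992). \textit{Lectures on the Coupling Method}. Wiley.

\end{thebibliography}

\end{document}
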